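\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\bar\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Global dynamics of the Cooke--Kaplan equation for seasonal epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cooke--Kaplan integral equation describes an infection that confers no immunity and is transmitted at a seasonally varying rate. Positive periodic solutions have been known to exist since 1976. The available uniqueness theorems, however, rest on monotonicity or smallness conditions that mass action incidence violates at high prevalence. Here we prove that, whenever the reproduction number exceeds one, the positive periodic solution is unique, stable, and attracts every nontrivial solution. The forcing may be arbitrarily strong, it may be almost periodic, and the infectious period may have any distribution with finite mean. For a fixed infectious period the convergence is exponential, and any two nontrivial solutions approach each other even if the contact rate has no recurrence at all. The main tool is a log-odds distance between distributions of recovery times, which never increases along pairs of solutions. We also determine exactly which nonlinear contact profiles can be mixed with mass action without losing uniqueness, and we show that two host groups are enough to produce subharmonics of every order and chaos.
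\end{abstract}

\noindent{\bf Keywords:} SIS model, delay integral equation, periodic solution, global stability, contraction.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 45M15, 45M10, 92D30.

\section{Introduction}

The simplest model of an infection without immunity is the SIS equation $x'(t)=a\,x(t)(1-x(t))-x(t)/\tau$. Here $x(t)$ is the infectious fraction of the population, $a$ is the contact rate, and $\tau$ is the mean infectious period. The equation can be solved explicitly, also when $a$ varies periodically, and then either the infection dies out or it settles on a single periodic regime \cite{hethcote73}. This is very different from infections with lasting immunity, where seasonal forcing creates coexisting subharmonic cycles \cite{schwartz}.

The ordinary differential equation assumes that infectious periods are exponentially distributed, which is rarely realistic. Cooke and Yorke \cite{cookeyorke} replaced this assumption by a fixed period $\tau$, and in 1976 Cooke and Kaplan \cite{cookekaplan} added seasonality. They arrived at the delay integral equation
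\begin{equation}
x(t)=\int_{t-\tau}^t f(s,x(s))\dd s, \label{ck}
\end{equation}
where the incidence $f$ is periodic in time. The basic example is mass action,
\begin{equation}
f(t,x)=a(t)\,x(1-x). \label{mass}
\end{equation}
Cooke and Kaplan proved that there is a positive periodic solution when $\tau$ is large enough. Their computations suggested a threshold value of $\tau$, below which the infection disappears and above which it settles into an oscillation with the period of the forcing.

The existence part of this picture is well understood. Smith \cite{smith77} and Nussbaum \cite{nussbaum} characterized the threshold through the linearized equation, and further existence results are due to Williams and Leggett \cite{williams}. Fink and Gatica \cite{finkgatica} treated almost periodic contact rates. A substantial literature on uniqueness followed, using Hilbert's projective metric \cite{ezzinbi}, fixed point theorems in cones \cite{ding,long}, and contraction principles \cite{bellour}. These methods estimate the integrand of \eqref{ck} pointwise, and they need monotonicity, a scaling condition, or a small Lipschitz constant. For \eqref{mass}, the elasticity $xf_x/f=(1-2x)/(1-x)$ is negative when $x>1/2$ and unbounded as $x\to1$, so such conditions fail at high prevalence.

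More is known without forcing. Cooke and Yorke proved convergence to constants for a fixed period. Nakata and R\"ost \cite{nakata} proved global stability of the endemic equilibrium for any bounded infectious period, which settled a conjecture of Hethcote and van den Driessche \cite{hvdd} for nonfatal diseases. These arguments are specific to the autonomous equation. As far as we know, it has remained open whether the positive periodic solution of \eqref{ck}, \eqref{mass} is always unique and attracting, or whether delay and forcing together can create subharmonics.

In this paper we prove uniqueness and global asymptotic stability on the whole range above the threshold. Section 2 presents the model with a general infectious period and a class of incidences containing \eqref{mass}. Section 3 deals with well-posedness, a priori bounds and extinction. In Section 4 we establish the contraction property and deduce the main result, Theorem \ref{main}. Section 5 shows that the conditions on the incidence cannot be relaxed, and that the result fails for two groups. We close with a discussion in Section 6.

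\section{Derivation of the model}

Consider a homogeneously mixing population of constant size. Infectious periods are independent, with a common law $F$ on $(0,\infty)$ of finite mean, and recovered individuals are immediately susceptible again. We write
\[
P(u)=F((u,\infty)),\qquad Q(u)=\int_u^\infty P(s)\dd s .
\]
Thus $P$ is nonincreasing, integrable, at most one, and positive near zero. A fixed period corresponds to $P=1_{[0,\tau)}$. Natural deaths that are balanced by susceptible births can be absorbed into $P$.

Let $g(t)$ be the fraction of the population that is infectious throughout $[0,t]$. Adding those infected after time zero, we obtain
\begin{equation}
x(t)=g(t)+\int_0^tP(t-s)f(s,x(s))\dd s,\qquad f(t,x)=\beta(t,x)\,x(1-x). \label{eq}
\end{equation}
The initial function $g:[0,\infty)\to[0,1]$ is continuous and nonincreasing, with $g(t)\to0$ as $t\to\infty$. A solution is called \emph{nontrivial} if $g(0)>0$. For \eqref{ck} with a history $\phi$ on $[-\tau,0]$, we have $g(t)=\int_{t-\tau}^0f(s,\phi(s))\dd s$ for $t\le\tau$, and $g(t)=0$ afterwards.

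Unless stated otherwise, we assume the following.
\begin{itemize}
\item[(H1)] The function $\beta:\R\times[0,1]\to[0,\bb]$ is continuous, where $0<\bb<\infty$.
\item[(H2)] For each $t$, $\beta(t,x)$ is nonincreasing in $x$ and $x^2\beta(t,x)$ is nondecreasing in $x$.
\end{itemize}
Besides mass action, (H2) allows $\beta=a(t)/(1+\alpha x)$ and $\beta=a(t)/(1+\alpha x^2)$ with $\alpha>0$. The threshold theorems use one more hypothesis, which we always state explicitly.
\begin{itemize}
\item[(H3)] The function $\beta$ is almost periodic in $t$, uniformly in $x\in[0,1]$, and $\inf\beta>0$.
\end{itemize}
Every positive continuous $\beta$ that is periodic in $t$ satisfies (H3). For standard facts on almost periodic functions we refer to \cite{fink}.

An \emph{entire solution} is a continuous function $x:\R\to[0,1]$ with
\begin{equation}
x(t)=\int_{-\infty}^tP(t-s)f(s,x(s))\dd s,\qquad t\in\R. \label{entire}
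\end{equation}
Periodic and almost periodic solutions are understood in this sense. If any time is taken as the origin, an entire solution solves \eqref{eq} with a translate of $\beta$ and an initial function $g\le\bb Q$.

It will be important to record when the currently infectious individuals are going to recover. Let $\mu_0$ be the measure on $(0,\infty)$ with $\mu_0((r,\infty))=g(r)$, and put
\begin{equation}
\mu_t(E)=\mu_0(E)+\int_0^tF(E-s)f(s,x(s))\dd s,\qquad E\subset(t,\infty). \label{mu}
\end{equation}
All sets $E$ below are Borel sets. The number $\mu_t(E)$ is the fraction of the population that is infectious at time $t$ and whose current infection ends at a time in $E$. For $0\le s\le t$ we have
\begin{equation}
\mu_t((t,\infty))=x(t),\qquad \mu_s((t,\infty))\le g(t)+\bb Q(t-s). \label{old}
\end{equation}
When two solutions $x,y$ of the same equation are compared, the objects belonging to $y$ are denoted by $\tilde g$ and $\nu_t$.

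\section{Basic mathematical properties}

\subsection{Well-posedness}

Write $\lambda(x)=x\beta(t,x)$ for a fixed $t$. By (H2),
\begin{equation}
\lambda(y)\le\max\{y/x,\,x/y\}\,\lambda(x),\qquad x,y\in(0,1]. \label{ratio}
\end{equation}
For $0<x\le y$ this gives $|\lambda(y)-\lambda(x)|\le\beta(t,x)(y-x)$. Since
\[
f(t,y)-f(t,x)=(1-y)(\lambda(y)-\lambda(x))-\lambda(x)(y-x),
\]
it follows that
\begin{equation}
|f(t,y)-f(t,x)|\le\beta(t,x)(y-x),\qquad 0\le x\le y\le1. \label{lip}
\end{equation}

\begin{lem}\label{exist}
Equation \eqref{eq} has a unique continuous solution $x:[0,\infty)\to[0,1]$. The function $x-g$ is Lipschitz with constant $\bb$, and
\begin{equation}
x(t)\le e^{\bb(t-s)}x(s),\qquad 0\le s\le t. \label{growth}
\end{equation}
Any two solutions satisfy $|x(t)-y(t)|\le e^{\bb t}\sup|g-\tilde g|$.
\end{lem}

\begin{proof}
Extend $f$ by zero for $x\notin[0,1]$. By \eqref{lip}, the extension is Lipschitz in $x$ with constant $\bb$. Picard iteration and Gronwall's inequality give a unique global solution and the last estimate. Clearly $x\ge g\ge0$. As $g$ and $P$ are nonincreasing,
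\[
x(t)\le x(s)+\int_s^tf(r,x(r))\dd r,\qquad s\le t.
\]
This implies \eqref{growth}. It also shows that $x$ cannot increase while $x>1$, hence $x\le1$. Finally, the Lipschitz bound follows from $0\le f\le\bb$ and $\int_0^\infty(P(u)-P(u+r))\dd u\le r$.
\end{proof}

In particular, entire solutions are Lipschitz with constant $\bb$.

\subsection{Positivity and boundedness from above}

Fix $L_0>0$ with $\bb Q(L_0)\le1/4$, and put $\sigma=e^{-\bb L_0}/2$.

\begin{lem}\label{upper}
Every solution satisfies $x(t)\le1-\sigma$ for all large $t$, and every entire solution does so for all $t$. If $\beta>0$, then nontrivial solutions are positive on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $t\ge L_0$ and $g(t)\le1/4$, and set $u(r)=\mu_r((t,\infty))$ for $r\le t$. Then $u(r)\le x(r)$, $u(t)=x(t)$, and $u(t-L_0)\le1/2$ by \eqref{old}. Moreover,
\[
(1-u)'(r)=-P(t-r)f(r,x(r))\ge-\bb(1-x(r))\ge-\bb(1-u(r))
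\]
almost everywhere. Hence $1-x(t)\ge\sigma$. For an entire solution we move the origin far enough into the past.

Suppose that $\beta>0$ and that $t_1>0$ is the first zero of a nontrivial solution. Just before $t_1$ we have $0<x<1$, so $f(s,x(s))>0$ there. Since $P$ is positive near zero, \eqref{eq} gives $x(t_1)>0$, a contradiction.
\end{proof}

\subsection{The reproduction number and extinction}

Let $a(t)=\beta(t,0)$. On the space $C_b(\R)$ of bounded continuous functions, define the positive operator
\[
(Kv)(t)=\int_0^\infty P(u)\,a(t-u)\,v(t-u)\dd u .
\]
Its spectral radius is $R_0=\lim_{n\to\infty}\|K^n1\|_\infty^{1/n}$. In the periodic case this is the usual reproduction number \cite{bacaer}. The results of this subsection and of Section 4.1 are of a familiar type \cite{nussbaum,smith77,thieme}, and we include proofs to cover the present hypotheses.

\begin{lem}\label{subsuper}
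Assume {\rm(H3)}.
\begin{itemize}
\item[(i)] If $R_0>1$, there are $\varrho>1$ and $v\in C_b(\R)$ with $\inf v>0$ and $Kv\ge\varrho v$.
\item[(ii)] If $R_0<1$, or if $R_0=1$ and $a$ is periodic, there is $v\in C_b(\R)$ with $\inf v>0$ and $Kv\le v$.
\end{itemize}
\end{lem}

\begin{proof}
Put $v_n=K^n1$, so that $\|v_n\|_\infty\ge R_0^n$.

(i) Choose $\eps>0$ and $\varrho$ with $1<\varrho<R_0e^{-\eps}$. Consider the shifts $p$ for which $|\log a(t+p)-\log a(t)|\le\eps$ for all $t$. The function $\log a$ is almost periodic and uniformly continuous. So there are $\ell>\ell_0>0$ such that every interval of length $\ell$ contains an interval of length $\ell_0$ consisting of such shifts. For these, $v_n(t+p)\ge e^{-n\eps}v_n(t)$. Consequently, $v_n\ge\frac12(R_0e^{-\eps})^n$ on a subinterval of length $\ell_0$ of every interval of length $\ell$.

For some $m\ge2$, the convolution power $P^{*m}$ is continuous and positive on $[1,1+\ell]$. As $v_{n+m}\ge(\inf a)^mP^{*m}*v_n$, we get $\inf v_{n+m}\ge C(R_0e^{-\eps})^n$, with $C>0$ independent of $n$. Thus $v_N\ge\varrho^N$ for some $N\ge1$. The function $v=\sum_{k=0}^{N-1}\varrho^{-k}v_k\ge1$ satisfies $Kv=\varrho(v-1+\varrho^{-N}v_N)\ge\varrho v$.

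(ii) If $R_0<1$, take $v=\sum_{n\ge0}v_n$. In the other case, $K$ is a compact positive operator with spectral radius one on the continuous functions that have the period of $a$. The Krein--Rutman theorem \cite{krein} gives a nonzero periodic $v\ge0$ with $Kv=v$. A zero of $v$ would force $v$ to vanish on an interval of fixed length to its left, and then everywhere. Hence $v>0$.
\end{proof}

\begin{thm}\label{extinction}
Assume {\rm(H3)}. If $R_0<1$, or if $R_0=1$ and $a$ is periodic, then every solution of \eqref{eq} tends to zero.
\end{thm}

\begin{proof}
Take $v$ from Lemma \ref{subsuper}(ii), and let $v_*=\inf v$ and $m=\limsup_{t\to\infty}x(t)/v(t)$. We have $f(s,x)\le a(s)x/(1+x)$. So for each $m'>m$ and all large $s$,
\[
f(s,x(s))\le\frac{m'}{1+m'v_*}\,a(s)v(s).
\]
Substituting into \eqref{eq} and letting $m'\to m$, we find $m\le m/(1+mv_*)$. Therefore $m=0$.
\end{proof}

\section{Global dynamics}

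\subsection{Persistence}

\begin{thm}\label{persistence}
Assume {\rm(H3)} and $R_0>1$. There is a $\delta>0$ such that every nontrivial solution satisfies $x(t)\ge\delta$ for all large $t$.
\end{thm}

\begin{proof}
Take $v$ and $\varrho$ from Lemma \ref{subsuper}(i), normalized by $v\le1$, and fix $\varrho_1\in(1,\varrho)$. Choose $\eps\in(0,1)$ and $L>0$ such that
\[
(1-\eps)\int_0^LP(u)a(t-u)v(t-u)\dd u\ge\varrho_1v(t),\qquad t\in\R.
\]
Since $\beta$ is uniformly continuous and $\inf\beta>0$, there is an $m>0$ with
\[
f(t,x)\ge(1-\eps)a(t)\min\{x,m\},\qquad 0\le x\le1-\sigma .
\]
For a nontrivial solution, put $z=\min\{x/v,m\}$ and $\zeta(t)=\min_{[t-L,t]}z$. By Lemma \ref{upper}, $\zeta>0$. As $\min\{x,m\}\ge vz$, equation \eqref{eq} gives
\begin{equation}
z(t)\ge\min\{m,\varrho_1\zeta(t)\} \label{zeta}
\end{equation}
for all $t$ beyond some $t_1\ge L$.

Let $t_2\ge t_1$, and suppose that $z(t)<\zeta(t_2)$ for some $t>t_2$. The minimum of $z$ over $[t_2-L,t]$ is then attained at a point $t'>t_2$ with $\zeta(t')=z(t')<m$, contrary to \eqref{zeta}. Hence $\zeta$ is nondecreasing on $[t_1,\infty)$. Now \eqref{zeta} yields $\zeta(t_2+L)\ge\min\{m,\varrho_1\zeta(t_2)\}$. So $z=m$ eventually, and we can take $\delta=m\inf v$.
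\end{proof}

\subsection{A contraction property}

For $h\ge0$ we write
\[
c=1+h,\qquad w(u)=1+hu,\qquad T_h(u)=\frac{cu}{w(u)},\qquad 0\le u\le1 .
\]
The map $T_h$ multiplies the odds $u/(1-u)$ by $c$. It is an increasing concave bijection of $[0,1]$, and its inverse is Lipschitz with constant $c$. Direct calculation gives
\begin{gather}
T_h^{-1}(u)=1-T_h(1-u)\ge u/c,\qquad T_h(v)-T_h(u)=\frac{c(v-u)}{w(u)w(v)},\label{T1}\\
0\le T_h(u)-T_k(u)\le(h-k)u\qquad(0\le k\le h).\label{T2}
\end{gather}
Also, $T_h(u)\ge cu/(1+cu)$. Distinguishing whether $1+cu\le1/\delta$ or not, we obtain
\begin{equation}
T_h(u)\ge\min\{\delta cu,\,1-\delta\}\qquad(0<\delta<1). \label{T3}
\end{equation}

We call two solutions \emph{$(h,\eps)$-close at time $t$} if
\[
\nu_t(E)\le T_h(\mu_t(E))+\eps\quad\text{and}\quad\mu_t(E)\le T_h(\nu_t(E))+\eps\qquad\text{for all }E\subset(t,\infty).
\]
This implies $|x(t)-y(t)|\le h+\eps$. For $\eps=0$, it says that the log-odds of $\mu_t(E)$ and $\nu_t(E)$ differ by at most $\log c$, for every $E$. Bounds of this form, over all events, are familiar from the comparison of statistical experiments \cite{blackwell}.

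If the first inequality is tight for a set $E$, then the two inequalities confine $y$ from both sides. The next lemma shows that this confinement is exactly what is needed to control the incidence.

\begin{lem}\label{key}
Let $0\le d\le x\le1$ and $T=T_h$. The interval
\[
J(x,d)=\big[\,T(d)+T^{-1}(x-d),\ T(x)\,\big]
\]
is nonempty and contained in $[x/c,1]$. For $y\in J(x,d)$ and all $t$,
\begin{equation}
f(t,y)\le T'(d)\,f(t,x). \label{key1}
\end{equation}
If in addition $d\le x/(c+2)$, then
\begin{equation}
f(t,y)\le\Big(T'(d)-\frac{hd(1-x)}{c}\Big)f(t,x). \label{key2}
\end{equation}
\end{lem}

\begin{proof}
Put $S=1-x$. By \eqref{T1} and concavity, $T^{-1}(x-d)=T(1)-T(d+S)\le T(x)-T(d)$, so the interval is nonempty. Its left end is at least $d+(x-d)/c\ge x/c$. If $x\in\{0,1\}$, then $J(x,d)=\{x\}$ and both sides of \eqref{key1} and \eqref{key2} vanish. So let $0<x<1$.

Abbreviate $w=w(d)$ and $N=w\,w(d+S)$, and note that $T'(d)=c/w^2$. The condition $y\in J(x,d)$ reads
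\begin{equation}
1-y\le T(d+S)-T(d)=\frac{cS}{N},\qquad \frac yx\le\frac{c}{w(x)}. \label{two}
\end{equation}
By \eqref{ratio}, $f(t,y)\le q\,f(t,x)$, where
\[
q=\frac{1-y}{S}\max\Big\{\frac yx,\frac xy\Big\}.
\]

Suppose that $y\ge x$. Multiplying the two inequalities in \eqref{two} and using the identity
\[
w(x)\,w(d+S)=cw+h^2S(x-d),
\]
we get
\[
q\le\frac{c^2}{w\,w(d+S)\,w(x)}\le\frac c{w^2}.
\]

Suppose that $y\le x$. Since $N=w^2+hSw$, we have $N-cS=xw^2+S(w-1)(w+c)>0$. The first inequality in \eqref{two} then gives
\begin{equation}
q=\frac xS\cdot\frac{1-y}{y}\le\frac{cx}{N-cS}\le\frac{c}{w^2+hdS}. \label{qbound}
\end{equation}
This proves \eqref{key1}.

Finally, let $d\le x/(c+2)$. Then $w^2+hdS\le1+hd(c+2)\le w(x)\le c$. For $y\ge x$ we have $q\le y/x\le c/w(x)$, so the bound $q\le c/(w^2+hdS)$ now holds in both cases. Moreover,
\[
\frac c{w^2}-\frac c{w^2+hdS}=\frac{c\,hdS}{w^2(w^2+hdS)}\ge\frac{hdS}{c},
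\]
which is \eqref{key2}.
\end{proof}

To apply the lemma, fix $t$ and a set $E\subset(t,\infty)$. For $r\le t$ define
\[
d(r)=\mu_r(E),\qquad G(r)=T_h(d(r))-\nu_r(E).
\]
These functions are absolutely continuous. By \eqref{mu}, almost everywhere,
\begin{equation}
d'=F(E-r)f(r,x),\qquad G'=F(E-r)\big[T_h'(d)f(r,x)-f(r,y)\big], \label{G}
\end{equation}
where $x=x(r)$ and $y=y(r)$. Suppose that the solutions are $(h,\eps)$-close at time $r$. The set $(r,\infty)$ gives $y\le T_h(x)+\eps$. The set $(r,\infty)\setminus E$ gives $x-d\le T_h(y-\nu_r(E))+\eps$, and hence
\[
y\ge T_h(d)-G+T_h^{-1}(x-d)-c\eps.
\]
With $G_+=\max\{G,0\}$, we conclude that
\begin{equation}
\operatorname{dist}\big(y,J(x,d)\big)\le G_++c\eps. \label{dist}
\end{equation}

\begin{thm}\label{nonexp}
Two solutions that are $(h,0)$-close at time $t_0$ are $(h,0)$-close at all later times.
\end{thm}

\begin{proof}
Let $\eps(t)$ be the least $\eps\ge0$ such that the solutions are $(h,\eps)$-close throughout $[t_0,t]$. This function is nondecreasing and at most one. Fix $t$ and $E$ as above. By \eqref{G}, \eqref{dist}, \eqref{key1} and \eqref{lip},
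\[
G'(r)\ge-\bb\big(G_+(r)+c\,\eps(r)\big),\qquad G(t_0)\ge0.
\]
If $G(t)<0$, we integrate from the last zero of $G$, and find $G(t)\ge-c\bb\int_{t_0}^t\eps(r)\dd r$. The same holds with the two solutions interchanged. Therefore $\eps(t)\le c\bb\int_{t_0}^t\eps(r)\dd r$, and Gronwall's inequality gives $\eps\equiv0$.
\end{proof}

While the prevalence stays away from zero and one, the inequality \eqref{key2} produces a definite gain.

\begin{lem}\label{gain}
For each $\delta\in(0,1/2)$ there are $\kappa\in(0,1)$ and $B\ge1$, depending only on $\delta$, with the following property. Let $1+h\le\delta^{-3}$. Suppose that throughout $[s,t]$ two solutions take values in $[\delta,1-\delta]$ and are $(h,\eps)$-close. Then for every $E\subset(t,\infty)$, with $d=\mu_t(E)$,
\[
\nu_t(E)\le T_h(d)-\kappa hd^2+B\eps d+h\mu_s(E)+|\mu_s(E)-\nu_s(E)| .
\]
\end{lem}

\begin{proof}
Let $r\in[s,t]$. Both $y(r)$ and $J(x(r),d(r))$ lie in $[\delta^4,1]$. By \eqref{lip} and (H2), a Lipschitz constant for $f(r,\cdot)$ on this interval is
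\[
\beta(r,\delta^4)\le\delta^{-8}x^2\beta(r,x)\le Af(r,x),\qquad A=\delta^{-9}.
\]
Put $d_1=\delta^4/2$, so that $d_1\le x/(c+2)$. Define $k(u)=\delta^4u$ for $u\le d_1$, and $k(u)=0$ otherwise. Lemma \ref{key}, \eqref{G} and \eqref{dist} give
\[
G'\ge d'\big[hk(d)-A(G_++c\eps)\big].
\]
Closeness implies $G\ge-\eps$, so $G_++c\eps\le G+2\delta^{-3}\eps$. With $B=2A\delta^{-3}$ we obtain
\[
\big(e^{Ad}G\big)'\ge e^{Ad}\,d'\big[hk(d)-B\eps\big].
\]
We integrate over $[s,t]$ and use $G(s)\ge-|\mu_s(E)-\nu_s(E)|$. This yields
\[
G(t)\ge-|\mu_s(E)-\nu_s(E)|+he^{-A}\int_{d(s)}^{d(t)}k(u)\dd u-B\eps\,d(t).
\]
Since $k\le1$ and $\min\{d(t),d_1\}\ge d_1d(t)$, the integral is at least $\frac12\delta^4d_1^2\,d(t)^2-d(s)$. The claim follows with $\kappa=\frac12e^{-A}\delta^4d_1^2$.
\end{proof}

\subsection{Convergence of solutions to each other}

In this subsection the dependence of $\beta$ on time is arbitrary.

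\begin{thm}\label{forget}
Let $\delta\in(0,1/2)$, and let $x,y$ be solutions of \eqref{eq}.
\begin{itemize}
\item[(i)] For every $\eps>0$ there are $t_*,\eta>0$, depending only on $\delta$, $\eps$, $\bb$ and $P$, with the following property. If $t\ge t_0+t_*$, both solutions lie in $[\delta,1-\delta]$ on $[t_0,t]$, and $g(t_0),\tilde g(t_0)\le\eta$, then $|x(t)-y(t)|\le\eps$.
\item[(ii)] If both solutions lie in $[\delta,1-\delta]$ for all large $t$, then $x(t)-y(t)\to0$. The convergence is exponential if $P$, $g$ and $\tilde g$ decay exponentially.
\end{itemize}
\end{thm}

\begin{proof}
With $\kappa$ and $B$ from Lemma \ref{gain}, put
\[
\theta=\frac{\kappa}{(B+1)^2}\le\frac14,\qquad h_n=(1-\theta)^n(\delta^{-3}-1).
\]
We say that \emph{stage $n$} holds at time $r$ if the solutions are $(h_n,\theta h_n)$-close at $r$. In that case $|x(r)-y(r)|\le2h_n$. For a length $L>0$, to be chosen later, and for $r\ge L$, let
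\[
m(r)=\max\{\mu_{r-L}((r,\infty)),\,\nu_{r-L}((r,\infty))\},\qquad e(r)=\sup_{E\subset(r,\infty)}|\mu_{r-L}(E)-\nu_{r-L}(E)|,
\]
so that $e(r)\le m(r)$. Assume that both solutions lie in $[\delta,1-\delta]$ on $[r-L,r]$ and that $m(r)\le\theta/4$. We make two claims.

\emph{Claim 1: stage $0$ holds at $r$.} By \eqref{ratio}, $f(s,y(s))\le\delta^{-2}f(s,x(s))$ on $[r-L,r]$. With \eqref{T3}, this gives
\[
\nu_r(E)\le\min\{\delta^{-2}\mu_r(E),\,1-\delta\}+\theta/4\le T_{h_0}(\mu_r(E))+\theta h_0 .
\]
The other inequality follows by symmetry.

\emph{Claim 2: if stage $n$ holds throughout $[r-L,r]$ and $e(r)\le\theta h_n/4$, then stage $n+1$ holds at $r$.} By Lemma \ref{gain} and \eqref{T2}, with $d=\mu_r(E)$,
\[
\nu_r(E)\le T_{h_{n+1}}(d)+h_n\big[(B+1)\theta d-\kappa d^2\big]+\tfrac12\theta h_n .
\]
The bracket is at most $(B+1)^2\theta^2/(4\kappa)=\theta/4$, and $\frac34\theta h_n\le\theta h_{n+1}$. Again the other inequality follows by symmetry.

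For (i), choose $N$ with $2h_N\le\min\{\eps,1\}$. Put $\eta=\theta h_N/8$, and choose $L$ with $\bb Q(L)\le\eta$. By \eqref{old}, $m(r)\le\theta h_N/4$ for $r\ge t_0+L$. The two claims show that stage $n$ holds on $[t_0+(n+1)L,t]$ for $0\le n\le N$. So we can take $t_*=(N+1)L$.

The first statement in (ii) follows from (i). For the second, let the bounds hold on $[t_0,\infty)$, and let $P(t),g(t),\tilde g(t)\le Ce^{-\alpha t}$ with $\alpha>0$. Choose $L$ so large that $m(r)\le\theta/4$ for all $r\ge L$, and that
\[
\bb\sum_{k\ge1}2^kQ(kL)\le\frac\theta{16},\qquad 2Ce^{-\alpha(n+2)L}\le\frac{\theta h_n}{8}\quad\text{for all }n\ge0 .
\]
We prove by induction that stage $n$ holds on $[t_0+(n+1)L,\infty)$. Claim 1 covers $n=0$. Suppose the statement holds up to $n$, and let $r\ge t_0+(n+2)L$. If $k\ge1$ and $s\ge0$ lies in $[r-(k+1)L,r-kL]$, then
\[
|x(s)-y(s)|\le2^{k+1}h_n .
\]
Indeed, for $k\le n$ stage $n-k$ holds at $s$, and for $k>n$ we have $1\le h_0\le2^nh_n$. By \eqref{mu} and \eqref{lip},
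\[
e(r)\le g(r)+\tilde g(r)+\bb\int_0^{r-L}P(r-s)|x(s)-y(s)|\dd s\le\frac{\theta h_n}8+2h_n\bb\sum_{k\ge1}2^kQ(kL)\le\frac{\theta h_n}{4}.
\]
Claim 2 completes the induction. As $h_n$ decays geometrically, the convergence is exponential.
\end{proof}

\begin{cor}\label{unique}
There is at most one entire solution with positive infimum. In particular, there is at most one positive periodic solution, whatever its period.
\end{cor}

\begin{proof}
By Lemma \ref{upper}, two such solutions lie in some interval $[\delta,1-\delta]$ on all of $\R$. Given $t$ and $\eps$, move the origin far enough into the past and apply Theorem \ref{forget}(i). This is possible because both initial functions are bounded by $\bb Q$.
\end{proof}

If the infectious period is bounded, as it is in \eqref{ck}, no persistence assumption is needed.

\begin{thm}\label{bounded}
Let $\beta>0$ and $P(\tau)=0$ for some $\tau>0$. Let $x,y$ be nontrivial solutions with $g(\tau)=\tilde g(\tau)=0$. Then either both tend to zero, or $x(t)/y(t)\to1$. In both cases $x(t)-y(t)\to0$.
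\end{thm}

\begin{proof}
By \eqref{old}, the measures $\mu_{r-\tau}$ and $\nu_{r-\tau}$ vanish on $(r,\infty)$ for $r\ge\tau$. By Lemma \ref{upper}, there is a $t_0\ge\tau$ such that $0<x,y\le1-\sigma$ on $[t_0-\tau,\infty)$. The two incidences are continuous and positive on $[t_0-\tau,t_0]$, so $\mu_{t_0}$ and $\nu_{t_0}$ are bounded by constant multiples of each other. By \eqref{T3}, the solutions are $(h,0)$-close at $t_0$ for some $h$.

For $t\ge t_0$, let $h(t)$ be the least $h$ for which they are $(h,0)$-close at $t$. By Theorem \ref{nonexp} this function is nonincreasing, and both $x(t)/y(t)$ and $y(t)/x(t)$ are at most $1+h(t)$. Hence $x\to0$ implies $y\to0$.

Otherwise there are $t_n\to\infty$ with $\inf_nx(t_n)>0$, and it remains to prove that $h(t)\to0$. By \eqref{growth}, there is a $\delta\in(0,1/2)$ with $1+h(t_0)\le\delta^{-3}$ such that both solutions lie in $[\delta,1-\delta]$ on $[t_n-2\tau,t_n]$ for all large $n$. Put $h=h(t_n-2\tau)$. Lemma \ref{gain}, with $\eps=0$ and $s=r-\tau$, gives
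\begin{equation}
\nu_r(E)\le T_h(d)-\kappa hd^2,\qquad d=\mu_r(E),\quad r\in[t_n-\tau,t_n], \label{strict}
\end{equation}
and likewise with the solutions interchanged.

Take $E=(r,\infty)$ and $k=(1-\kappa\delta^2)h$. By \eqref{T2}, $y(r)\le T_k(x(r))$ and $x(r)\le T_k(y(r))$. Lemma \ref{key} with $d=0$ gives $f(r,y(r))\le(1+k)f(r,x(r))$ on $[t_n-\tau,t_n]$. Therefore, for every $E\subset(t_n,\infty)$,
\[
\nu_{t_n}(E)\le(1+k)d,\qquad d=\mu_{t_n}(E).
\]
Let $d_2=\kappa\delta^5/2$ and $l=(h+k)/2$, and note that $l\le(1-\kappa d_2)h$. If $d\le d_2$, then $(1+k)ld\le\kappa\delta^2h/2=l-k$, which means that $(1+k)d\le T_l(d)$. If $d\ge d_2$, then \eqref{strict} and \eqref{T2} give $\nu_{t_n}(E)\le T_{(1-\kappa d_2)h}(d)$. By symmetry,
\[
h(t_n)\le(1-\kappa d_2)\,h(t_n-2\tau).
\]
So the limit of $h(t)$ is zero.
\end{proof}

\subsection{Global asymptotic stability}

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)} and $R_0>1$. Then there is exactly one entire solution $x^*$ with positive infimum, and it has the following properties.
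\begin{itemize}
\item[(i)] It is almost periodic, and it is $\omega$-periodic if $\beta$ is $\omega$-periodic in $t$.
\item[(ii)] Every nontrivial solution satisfies $x(t)-x^*(t)\to0$ as $t\to\infty$. The convergence is exponential if $P$ and $g$ decay exponentially.
\item[(iii)] It is stable. More precisely, let $g^*$ be its initial function. For every $\eps>0$, we have $\sup_{t\ge0}|x(t)-x^*(t)|\le\eps$ whenever $\sup|g-g^*|$ is small enough.
\item[(iv)] There is no other nonzero periodic or almost periodic solution.
\end{itemize}
\end{thm}

\begin{proof}
Let $x$ be a nontrivial solution. By Theorem \ref{persistence} and Lemma \ref{upper}, there is a $\delta\in(0,1/2)$, independent of $x$, such that $x(t)\in[\delta,1-\delta]$ for all large $t$. Choose $t_n\to\infty$ with $\beta(t_n+\cdot,\cdot)\to\beta$ uniformly. Since $x-g$ is Lipschitz and $g\to0$, a subsequence of the translates $x(t_n+\cdot)$ converges locally uniformly to a function $x^*:\R\to[\delta,1-\delta]$. By dominated convergence, $x^*$ solves \eqref{entire}. Uniqueness is Corollary \ref{unique}.

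(i) If $\beta$ is $\omega$-periodic, then $x^*(\omega+\cdot)$ is also an entire solution, so it equals $x^*$. In general we use Bochner's criterion: a continuous function is almost periodic if every sequence of its translates has a uniformly convergent subsequence. Given $(s_n)$, pass to a subsequence along which $\beta(s_n+\cdot,\cdot)$ converges uniformly. If the translates $x^*(s_n+\cdot)$ are not uniformly Cauchy, there are $\eps>0$, $n_k,m_k\to\infty$ and $r_k\in\R$ with
\[
|x^*(r_k+s_{n_k})-x^*(r_k+s_{m_k})|\ge\eps .
\]
Along a further subsequence, the translates of $\beta$ by $r_k+s_{n_k}$ and by $r_k+s_{m_k}$ converge uniformly to one and the same function $\hat\beta$, which satisfies (H1) and (H2). We may also assume that the corresponding translates of $x^*$ converge locally uniformly. The two limits are entire solutions for $\hat\beta$. They are bounded below by $\delta$ and differ at zero, contrary to Corollary \ref{unique}.

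(ii) This follows from Theorem \ref{forget}(ii), as $g^*\le\bb Q$.

(iii) We may assume that $\eps\le\delta/2$. Take $t_*$ and $\eta$ from Theorem \ref{forget}(i), applied with $\delta/2$ and $\eps/2$, and choose $t_0$ with $g^*(t_0)\le\eta/2$. Suppose that
\[
\sup|g-g^*|\le\tfrac12\min\{\eta,\ \eps e^{-\bb(t_0+t_*)}\}.
\]
Lemma \ref{exist} gives $|x-x^*|\le\eps/2$ on $[0,t_0+t_*]$. If there were a first time $t$ with $|x(t)-x^*(t)|=\eps$, both solutions would lie in $[\delta/2,1-\delta/2]$ on $[t_0,t]$. Theorem \ref{forget}(i) would then give $|x(t)-x^*(t)|\le\eps/2$, a contradiction.

(iv) A nonzero entire solution is nontrivial from some time on, so its lower limit at $+\infty$ is positive by Theorem \ref{persistence}. For an almost periodic function this lower limit equals the infimum. Hence the solution is $x^*$.
\end{proof}

As an example, consider \eqref{ck}, \eqref{mass} with $a(t)=1+\frac12\sin2\pi t$. Here $(K1)(t)=\int_{t-\tau}^ta(s)\dd s$, so $R_0-1$ has the sign of $\tau-1$. Every solution tends to zero if $\tau\le1$. For every $\tau>1$, all nontrivial solutions converge exponentially to a unique positive solution of period one.

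\section{Subharmonics and chaos outside the hypotheses}

In this section (H2) is not assumed. We work with \eqref{ck} for $\tau=3$, and with contact rates that vanish outside the \emph{pulses} $[2n,2n+1]$, $n\in\Z$. Such rates are allowed in Corollary \ref{unique}. Those infected in pulse $n$ remain infectious during pulse $n+1$, and they recover before pulse $n+2$ begins. No recovery takes place during a pulse.

Let $\Phi_n$ be the solution map of the ordinary differential equation $x'=f(t,x)$ over pulse $n$, and let $(z_n)_{n\in\Z}$ satisfy
\begin{equation}
z_{n+1}=\Phi_n(z_n)-z_n . \label{map}
\end{equation}
On pulse $n$, let $b(t)$ be the incidence along the solution of this differential equation that starts at $z_n$, and put $b=0$ between pulses. Then $\int_{t-3}^tb=z_n+\int_{2n}^tb$ on pulse $n$. Hence $x(t)=\int_{t-3}^tb$ is an entire solution of \eqref{ck} with $x(2n)=z_n$. It takes values in $(0,1)$ if all $z_n$ do. The same construction applies componentwise to systems.

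\begin{thm}\label{sharp}
Let $\gamma\in C^1([0,1])$ be positive. The following are equivalent.
\begin{itemize}
\item[(i)] $\gamma(x)$ is nonincreasing and $x^2\gamma(x)$ is nondecreasing.
\item[(ii)] For every $\tau>0$ and all continuous $a_1,a_2\ge0$ with a common period, equation \eqref{ck} with $\beta(t,x)=a_1(t)+a_2(t)\gamma(x)$ has at most one positive periodic solution.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary \ref{unique}, (i) implies (ii). Suppose that (i) fails. We construct $4$-periodic functions $a_1,a_2$ as sums of bumps with disjoint supports inside the pulses.

In the log-odds coordinate $\ell=\log(x/(1-x))$, the differential equation reads $\ell'=a_1+a_2\gamma(x)$. A bump of $a_1$ translates $\ell$. A bump of $a_2$ that carries $x=p$ to $x=q$ has derivative $\gamma(q)/\gamma(p)$ at that point, in the coordinate $\ell$. With either kind of bump, any $p\in(0,1)$ can be carried to any $q\in(p,1)$.

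Take $z,z'>0$ with $X=z+z'<1$, and put $S=1-X$. Let the even pulses carry $z$ to $X$, with derivative $m$ in the coordinate $\ell$. Let the odd pulses have $a_2=0$ and carry $z'$ to $X$. The two-step map $\Psi=(\Phi_1-\mathrm{id})\circ(\Phi_0-\mathrm{id})$ sends $(0,1)$ into itself, and $\Psi(0)=\Psi(1)=0$. It fixes $z$, with multiplier
\[
M=\Big(\frac{mXS}{z(1-z)}-1\Big)\Big(\frac{XS}{z'(1-z')}-1\Big)=\frac{\big(mXS-z(1-z)\big)(S-z')}{(1-z)\,z'(1-z')}.
\]
We claim that $M<-1$ can be arranged.

Suppose first that $\gamma(p)<\gamma(q)$ for some $0<p<q<1$. Let the even pulse use $a_1$ from $z$ to $p$, then $a_2$ from $p$ to $q$, and then $a_1$ from $q$ to $X$. Thus $m=\gamma(q)/\gamma(p)>1$. Fix $X\in(q,1)$ with $m(2X-1)>1$. As $z\to0$, we have $M\to m(1-2X)<-1$.

Suppose next that $(x^2\gamma)'<0$ at some $z\in(0,1)$. Let the even pulse use only $a_2$, so that $m=\gamma(X)/\gamma(z)$. With $\varphi(x)=x(1-x)\gamma(x)$, we have $mXS-z(1-z)=(\varphi(X)-\varphi(z))/\gamma(z)$. As $z'\to0$,
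\[
M\to\frac{\varphi'(z)}{\gamma(z)}=1-2z+z(1-z)\frac{\gamma'(z)}{\gamma(z)}<1-2z-2(1-z)=-1 .
\]
This proves the claim.

Since $M^2>1$, we have $\Psi^2(u)>u$ for $u$ slightly larger than $z$, while $\Psi^2(1)=0$. So $\Psi^2$ has another fixed point in $(z,1)$. By \eqref{map}, there are two distinct positive solutions of period $8$.
\end{proof}

For $\gamma(x)=1+x$, the incidence $f=a_1x(1-x)+a_2x(1-x^2)$ is concave in $x$. Thus concavity of $f$ does not guarantee uniqueness in \eqref{ck}.

We turn to two groups with mass action and a common fixed period,
\begin{equation}
x_i(t)=\int_{t-3}^t(1-x_i(s))\sum_{j=1}^2\beta_{ij}(s)x_j(s)\dd s,\qquad i=1,2. \label{groups}
\end{equation}
With exponentially distributed periods, the corresponding model is cooperative and has the usual threshold dynamics, with a single attracting periodic state \cite{aronsson}. This is not true for \eqref{groups}.

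\begin{thm}\label{chaos}
There are continuous $6$-periodic functions $\beta_{ij}\ge0$ such that, for every integer $k\ge1$, system \eqref{groups} has a solution of minimal period $6k$ with values in $[0,1)^2$ and $x_1+x_2>0$. On an invariant family of solutions, the values $x_2(6n+2)$ obey an interval map that is chaotic in the sense of Li and Yorke.
\end{thm}

\begin{proof}
Let $\chi\ge0$ be continuous, positive exactly on $(0,1)$, and of integral one. On $[0,6]$ put
\[
\beta_{11}=0,\qquad\beta_{21}(t)=70\chi(t),\qquad\beta_{22}(t)=(\log2)\chi(t-2),\qquad\beta_{12}(t)=\chi(t-4).
\]
Start from $(x_1,x_2)=(u,0)$ at time $0$. By \eqref{map}, the states at times $2$, $4$ and $6$ are
\[
(0,v),\qquad(0,H(v)),\qquad\big(1-e^{-H(v)},0\big),
\]
where $v=1-e^{-70u}$ and $H(v)=v(1-v)/(1+v)$. Hence the values $x_2(6n+2)$ obey the continuous map
\[
\Psi(v)=1-\exp\big(-70(1-e^{-H(v)})\big)
\]
of $[0,1]$. It sends $(0,1)$ into itself, and $\Psi(v)\le70\min\{v,1-v\}$. As $H(1/2)=1/6$ and $1-e^{-1/6}\ge1/7$, we also have $\Psi(1/2)\ge1-e^{-10}$.

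Choose $v_0\in(0,1/2)$ with $\Psi(v_0)=1/2$. Then $v_0\ge1/140$, and $\Psi^3(v_0)\le70e^{-10}<1/140$. Therefore
\[
\Psi^3(v_0)<v_0<\Psi(v_0)<\Psi^2(v_0).
\]
By the theorem of Li and Yorke \cite{liyorke}, a continuous interval map with such a point has periodic points of every minimal period and an uncountable scrambled set. The points of period at least two lie in $(0,1)$, and there is a fixed point in $(1/2,1)$. For the corresponding solutions, $x_2$ vanishes exactly on $6\Z$, where $x_1>0$. So each of their periods is a multiple of $6$, and a point of minimal period $k$ gives a solution of minimal period $6k$.
\end{proof}

\section{Discussion}

In the homogeneous SIS model with mass action, the distribution of the infectious period affects the threshold and the shape of the seasonal cycle, but not the qualitative outcome. Above the threshold there is one cycle, it has the period of the forcing, and it attracts every nontrivial solution. For bounded infectious periods, Theorem \ref{bounded} goes further, since the prevalence forgets its initial state under any positive bounded continuous contact rate. Multi-annual cycles or sensitive dependence in an infection without immunity must therefore come from some other feature of the system.

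The equation is not monotone, because an earlier infection also means an earlier recovery. Our argument allows for this by comparing all sets of recovery times together with their complements. If one solution is as far ahead as possible on some set, the bound on the complement keeps its total prevalence from being too low. This limits its supply of susceptibles by just the right amount. The resulting log-odds distance plays the part that projective metrics play in the monotone theory \cite{ezzinbi}.

Section 5 identifies two features that do generate complex dynamics. One is a contact rate whose dependence on prevalence violates (H2), and the other is a host structure with seasonally changing contacts. Both constructions use contact rates that vanish during part of the cycle, and in the second the entries of the contact matrix peak at different times. We do not know whether uniqueness holds for a constant contact matrix multiplied by a single seasonal factor. We have also left aside the critical case $R_0=1$ for almost periodic rates, and we have not tried to optimize the rate of convergence.

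\end{document}
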